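# From SLE₃ to CLE₃: a short proof of the convergence of critical Ising loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benoist and Hongler that the loops of the critical planar Ising model converge to nested CLE₃. The only lattice scaling limit we use is the convergence of one Dobrushin interface to SLE₃. We repeatedly change the boundary spins on an arc of size $a$. This creates a macroscopic interface with probability of order $a^{5/3}$, but disturbs the configuration away from the arc with probability only $O(a^2)$. A chain of chordal interfaces therefore finds the loops of the original configuration.

## 1. Introduction

### The theorem

For a finite set $V\subset\delta\mathbb Z^2$, let $\mu_V^+$ (resp. $\mu_V^-$) be the critical Ising measure with all spins outside $V$ equal to $+$ (resp. $-$).

An *interface edge* is a dual edge separating opposite spins, oriented with $+$ on its left. An *interface path* is a directed path of distinct interface edges, and an *Ising loop* is a closed one. It is *leftmost* (resp. *rightmost*) if it turns left (resp. right) wherever four interface edges meet.

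Let $d_\Gamma$ be the uniform distance between oriented loops, up to reparametrization. For collections of loops, $d_{\mathcal X}$ is the infimum of those $\varepsilon$ for which some partial matching pairs loops at $d_\Gamma$-distance at most $\varepsilon$ and leaves unmatched only loops of diameter at most $\varepsilon$. Nested CLE₃ is obtained by iterating CLE₃ inside each loop. Odd generations are oriented clockwise and even generations counterclockwise.

Two Ising loops $\ell,\ell'$ are *$\varepsilon$-attached* if $d_\Gamma(\ell,\ell')\le\varepsilon$ and all components of $(\ell\cup\ell')\setminus(\ell\cap\ell')$ have diameter less than $\varepsilon$.

For a Jordan domain $D$, write $V_\delta\to D$ if $\sup_{v\in V_\delta}\operatorname{dist}(v,D)\to0$ and, for each compact $F\subset D$, the set $V_\delta$ eventually contains all vertices in $F$.

**Theorem.** *Let $D$ be a Jordan domain, let $V_\delta\to D$, and let $\sigma$ have law $\mu^+_{V_\delta}$. As $\delta\to0$:*

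*(a) The collection of all leftmost loops converges in law, for $d_{\mathcal X}$, to nested CLE₃ in $D$.*

*(b) For every $\varepsilon>0$, with probability tending to one, every Ising loop of diameter larger than $\varepsilon$ is $\varepsilon$-attached to a leftmost loop.*

*The same holds for rightmost loops.*

This contains both parts of the main theorem of [BH]. There, $V_\delta$ is the set of non-boundary vertices of a lattice domain whose boundary converges uniformly to $\partial D$.

### Previous proofs

I know of two proofs. Both pass through the scaling limit of the FK–Ising loops.

- Benoist and Hongler [BH], following a scheme proposed in [HK], alternate between exploring FK loops and exploring spin arcs with free boundary conditions. They need the convergence of FK loops together with their double points, the convergence of the free arc ensemble [BDH], and the arm estimates of [CDH]. They then verify the CLE axioms of [SW], which also uses convergence to SLE₃.
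- Köhler-Schindler and Lehmkuehler [KSL] derive the limit from the convergence of FK loops to CLE$_{16/3}$ [KS], the theory of CLE percolations [MSW], and crossing estimates in arbitrary quads.

### What is new

The proof below uses no FK scaling limit, free boundary conditions, multi-arm exponents or CLE percolations, and it verifies no CLE axioms. The FK model enters only through the proofs of the two standard lattice inputs in Section 2. A direct proof of this kind was asked for in [BH, Section 1.3]. There are two steps.

1. A coupling (Lemma 2) identifies which pairs of points share an outermost loop (Proposition 3).
2. A crossing argument (Lemma 4) shows that every macroscopic piece of a loop contains an edge that nearby loops are forced to use. This gives both convergence as curves and part (b), with no separate proof of tightness or simplicity for the curves.

The exploration by small conformal bites is modelled on [SW]. Its continuum counterpart comes from the construction of Werner and Wu [WW]. The sequential coupling in Lemma 2 is the standard disagreement coupling, as in [BM].

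## 2. Conventions and quoted results

Paths and circuits of spins are nearest-neighbour. An interface path never crosses a monochromatic path. After rounding its corners, an Ising loop is a Jordan curve. The leftmost loops are then disjoint, and they partition the interface edges.

The *left* and *right sides* of an interface path consist of the $+$ and $-$ endpoints of the primal edges it crosses. For a leftmost path, we add to the left side the outer corner vertex at each right turn. Its left side is then a $+$ path. A given dual path is a leftmost interface path exactly when its two sides carry the correct spins. Rightmost paths are symmetric.

### Lattice inputs

We use the Markov property and the FKG inequality freely. They have the following consequence, which also holds with the signs exchanged.

**(Shielding)** Let $G\subset W$ be finite sets, with the spins in $G$ not fixed by the boundary condition. Condition on all spins off $G$, and suppose that all neighbours of $G$ in $W\setminus G$ are $+$. Then the configuration equal to $\sigma$ on $G$ and to $+$ on $W\setminus G$ dominates $\mu^-_W$. In particular, every $\mu_V^+$ dominates $\mu^-_W$ on $W$.

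**(RSW)** For every $M$ there is $c>0$ with the following property. Let $t\ge10\delta$, and let $R$ be an axis-parallel rectangle with side lengths in $[t,Mt]$. Under any boundary condition outside the $t$-neighbourhood of $R$, a $+$ path crosses $R$ in a prescribed direction with probability at least $c$.

This is the usual spin form of [DHN, Theorem 1]: take an open FK crossing surrounded by a dual circuit, and give its cluster the sign $+$. By FKG, boundedly many such crossings can be combined. Using successive annuli, we get, for $10\delta\le r<r'$ and $W=B(y,r')\cap\delta\mathbb Z^2$,

$$\mu_W^-\big(\text{no $+$ circuit in $W$ surrounds }\overline B(y,r)\big)\le C(r/r')^{c}.\tag{1}$$

A *polygon* is a Jordan domain $P$ bounded by a lattice circuit. Write $P_\delta\rightrightarrows D$ if the boundaries converge in $d_\Gamma$. By Radó's theorem [P, Theorem 2.11], the normalized conformal maps then converge uniformly up to the boundary. For an arc $I\subset\partial P$, let $\mu_P^I$ be the Ising measure in $P$ with $-$ on $I$ and $+$ on the rest of $\partial P$.

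**(SLE)** [CDHKS, Theorem 1] Let $P_\delta\rightrightarrows D$, and let the arcs $I_\delta$ converge to a proper nondegenerate arc $I$. Under $\mu^{I_\delta}_{P_\delta}$, the leftmost and the rightmost interface between the ends of $I_\delta$ each converge in law, as curves, to chordal SLE₃.

### Continuum inputs

The SLE₃ curve $\gamma$ between the ends of $I$ is simple, meets $\partial D$ only at its ends, and almost surely misses any given point of $D$ [RS]. Denote its law by $\mathbf P_D$. It splits $D$ into Jordan domains $D^-$, adjacent to $I$, and $D^+$.

Write $I=\phi([-a,a])$, with $\phi:\mathbb H\to D$ conformal. Let $U\subset D$ be a Jordan domain that agrees with $D$ near $I$. Put $q(U)=(\Phi'(-a)\Phi'(a))^{1/2}$, where $\Phi$ maps $\phi^{-1}(U)$ conformally onto $\mathbb H$ and fixes $\pm a$.

Let $H_s=\{w\in\overline{\mathbb H}:|w|\le s\}$. If $U$ is the interior of $\phi(H_b)$, with $b>a$, then $\Phi(w)$ is a multiple of $w/(b^2+w^2)$. Hence

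$$q(U)=q:=\frac{b^2-a^2}{b^2+a^2}\ge1-\frac{2a^2}{b^2}.\tag{2}$$

**(C1)** [SW] CLE₃ in $D$ consists of disjoint, non-nested Jordan curves in $D$. Only finitely many exceed any given diameter, and each given point is almost surely surrounded. If $U\subset D$ is simply connected, then, given the loops not contained in $U$, the other loops form independent copies of CLE₃ in the components of $U$ minus those filled loops.

**(C2)** [LSW, WW] There is a random continuum $K\subset\overline D$, the one-sided restriction sample of exponent $1/2$, with $K\cap\partial D=I$, with $D\setminus K$ simply connected, and with $\mathbb P(K\subset\overline U)=q(U)$. Take $K$ independent of a CLE₃, and remove from $D$ the set $K$ and all loops meeting it. The remaining component adjacent to $\partial D\setminus I$ has the law of $D^+$. This is the case $\kappa=3$, $\rho=0$ of the main theorem of [WW].

**(C3)** [LSW], [KL, Proposition 3.1] For a universal constant $\lambda>0$,

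$$\frac{d\mathbf P_U}{d\mathbf P_D}(\gamma)=q(U)^{-1}\,\mathbf 1_{\{\gamma\cap\overline{D\setminus U}=\emptyset\}}\;e^{\lambda\, m(\gamma,\,D\setminus U)}.$$

Here $m(A,A')$ is the Brownian loop measure of the loops in $D$ meeting both $A$ and $A'$. It is finite when these sets are at positive distance.

**(C4)** [S] If $I$ has harmonic measure $\omega$ from $z$, then

$$\mathbf P_D(z\in D^-)=\int_0^{\pi\omega}\sin^{2/3}t\,dt\Big/\int_0^{\pi}\sin^{2/3}t\,dt .$$

In particular, $\mathbf P_D(\phi(i)\in D^-)\ge c\,a^{5/3}$ for $a\le1$.

## 3. One step of the exploration

Fix $0<a<b$. Let $\phi_\delta:\mathbb H\to P_\delta$ be conformal maps onto polygons, converging uniformly to $\phi:\mathbb H\to D$. Put $I_\delta=\phi_\delta([-a,a])$, and let $\tau$ have law $\mu^{I_\delta}_{P_\delta}$.

The first lemma restates (SLE) in the form we need.

**Lemma 1.** *Outside an event of vanishing probability, the two interfaces of $\tau$ determine disjoint polygons $P^+_\delta,P^-_\delta\subset P_\delta$ such that:*

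- *$\partial P_\delta^\pm$ is a $\pm$ circuit that meets $\partial P_\delta$;*
- *given the interfaces, $\tau$ has law $\mu^\pm_{P^\pm_\delta}$ in $P^\pm_\delta$;*
- *$(P^+_\delta,P^-_\delta)$ converges in law, for $\rightrightarrows$, to $(D^+,D^-)$.*

*Proof.* Loop-erase the left side of the leftmost interface. Take its largest excursion away from $\partial P_\delta$, and close it up along the $+$ boundary arc. This defines $\partial P^+_\delta$. Define $P_\delta^-$ symmetrically from the rightmost interface.

The two circuits are disjoint and both meet $\partial P_\delta$, so the polygons are disjoint. The interfaces cannot enter either polygon, so they reveal no spin inside them. This gives the conditional laws.

Since SLE₃ is simple and avoids the boundary, (SLE) gives $P^\pm_\delta\rightrightarrows D^\pm$ in law, for each sign separately. In a joint subsequential limit the two domains are disjoint, and their probabilities of containing a given point add up to one. Their union is therefore dense, so they are the two sides of the same curve. ∎

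Say that $\sigma$ and $\tau$ *match* if they differ only at vertices that lie in $\phi_\delta(H_{2b})$ and are joined to $I_\delta$ by a $-$ path of $\tau$.

**Lemma 2.** *There are couplings of $\sigma\sim\mu^+_{P_\delta}$ with $\tau$ such that $\liminf_{\delta\to0}\mathbb P(\sigma\text{ and }\tau\text{ match})\ge q$.*

*Proof.* Let $U$ be the interior of $\phi(H_b)$. Cut $P_\delta$ along a simple lattice path approximating the crosscut $\partial U\cap D$. This gives polygons $U_\delta\rightrightarrows U$ with $I_\delta\subset\partial U_\delta$ and $U_\delta\subset\phi_\delta(H_{2b})$. Let $A$ be the set of vertices of $P_\delta\setminus U_\delta$, and $A^+$ the event that they are all $+$. Write

$$\mu=\mu^+_{P_\delta},\qquad \nu=\mu_{P_\delta}^{I_\delta},\qquad q_\delta=\nu(A^+)/\mu(A^+).$$

*Coupling on $A$.* The density $f=d\nu/d\mu$ is a decreasing function of the spins. So for every configuration $\xi$ on $A$,

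$$\frac{\nu(\xi)}{\mu(\xi)}=\mu(f\mid\xi)\ge\mu(f\mid A^+)=q_\delta .$$

We can therefore make $\sigma=\tau$ on $A$ with probability at least $q_\delta$.

*Coupling in $U_\delta$.* On this event, reveal one at a time the vertices of $U_\delta$ that are adjacent to $I_\delta$, or to an already revealed vertex of $U_\delta$ with $\tau=-$. By monotonicity we can keep $\sigma\ge\tau$ throughout. When the process stops, the unrevealed vertices have the same boundary condition in both configurations, and we give them equal spins. Then $\sigma$ and $\tau$ match.

*Estimating $q_\delta$.* Fix $0<s<\operatorname{dist}(I,D\setminus U)$. Let $E$ be the event that the leftmost interface stays in the $s$-neighbourhood $I^s$ of $I$. For small $\delta$, such an interface has $A$ on its left. Given the interface, the spins to its left have a $+$ boundary condition in a subset of $P_\delta$, so they dominate $\mu$. Hence

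$$\nu(E)\,\mu(A^+)\le\nu(E\cap A^+)=\nu(A^+)\,\mu^{I_\delta}_{U_\delta}(E).$$

We have $\mathbf P_U(E)>0$, by (C3) applied to a subdomain of $U$ inside $I^s$. For all but countably many $s$, (SLE) and (C3) now give

$$\liminf_{\delta\to0}q_\delta\ge\frac{\mathbf P_D(E)}{\mathbf P_U(E)}\ge q\,e^{-\lambda\, m(I^s,\,D\setminus U)}.$$

Every loop in $D$ is at positive distance from $I$, so the loop mass tends to $0$ as $s\to0$. ∎

## 4. Which points share a loop

For distinct $z,z'\in D$, define three relations:

- $z\approx z'$ if a $-$ circuit of $\sigma$ surrounds both points;
- $z\sim z'$ if they lie in the same component of the complement of the infinite $+$ cluster of $\sigma$, viewed as a union of edges;
- $z\equiv z'$ if one loop of a CLE₃ in $D$ surrounds both points.

If $z\approx z'$, then some leftmost loop and some rightmost loop surround both points. If any Ising loop surrounds both, then $z\sim z'$.

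**Proposition 3.** *Let $V_\delta\to D$ and let $Z\subset D$ be finite. On $Z$, the pair of relations $(\approx,\sim)$ converges in law to $(\equiv,\equiv)$.*

*Proof.* It suffices to treat polygons $P_\delta\rightrightarrows D$. Indeed, approximating $\partial D$ from inside and outside squeezes $V_\delta$ between two such sequences. Both relations are decreasing in the spins, so a monotone coupling gives the general case.

**Step 1: a chain of SLEs.** Order $Z$ and let $k=|Z|$. Fix $h\in(0,1)$ so small that the $k$ images of $H_h$ under the hyperbolic rotations about $i$ by multiples of $2\pi/k$ are disjoint.

A *chart* of a Jordan domain $G$ meeting $Z$ is a conformal map $\phi:\mathbb H\to G$ such that $\phi(i)$ is the first point of $Z\cap G$ and $\phi(H_h)$ misses $Z\cap G$. Charts form at least a fraction $1/k$ of the circle of maps with this value of $\phi(i)$. We always choose a chart uniformly at random. By Radó's theorem, its law is continuous at every $G$ with $Z\cap\partial G=\emptyset$.

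For small $a$, put

$$b=a^{1/10},\qquad N=\lceil a^{-7/4}\rceil .$$

By (2), as $a\to0$,

$$Na^{5/3}\to\infty,\qquad N(1-q)\to0.\tag{3}$$

Start from $D_0=D$. At step $n$, choose a chart $\phi_n$ of $D_n$, run an SLE₃ between the ends of $I_n=\phi_n([-a,a])$, and set $D_{n+1}=D_n^+$. The points of $Z\cap D_n^-$ are *removed* at step $n$. Stop after $N$ steps, or when no point remains. Let $\Pi$ be the partition of $Z$ by removal time.

By (C4), each step removes a point with conditional probability at least $ca^{5/3}$. By (3), all points are removed with probability $1-o(1)$ as $a\to0$.

The Cauchy–Schwarz inequality gives the length–area bound

$$\int_{2b}^h\operatorname{length}\big(\phi_n(\{|w|=s\})\big)^2\,\frac{ds}s\le\pi\operatorname{area}(D_n).$$

So one of these crosscuts, call it $\chi_n$, has length at most $r:=C_D(\log(h/2b))^{-1/2}$, and $r\to0$ as $a\to0$. It separates $\phi_n(H_{2b})$ from $Z\cap D_n$. We call the side containing $Z\cap D_n$ the *far side*. Let $y_n\in\partial D_n$ be an endpoint of $\chi_n$, so that $\chi_n\subset\overline B(y_n,r)$.

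Call the chain *good* if all points are removed and, for each $n$, those removed at step $n$ lie in one component of

$$\{x\in D_n^-:\operatorname{dist}(x,\partial D_n^-)>\sqrt r\}.$$

**Step 2: the chain finds the CLE loops.** By (C1) and (C2), we can build the chain from one CLE₃. At step $n$, attach a fresh restriction sample $K_n$ to $I_n$ and apply (C2) to the loops contained in $D_n$. Inductively, every loop either lies in $D_n$ or has its interior disjoint from $D_n$. By (3), with probability $1-o(1)$ we have $K_n\subset\phi_n(H_b)$ for all $n$. Assume this.

Let $L(z)$ be the loop around $z$, and $O(z)$ its interior. Almost surely, the following hold for all small $r$ and all $z\in Z$.

1. Distinct loops $L(z)$, $L(z')$ with $z'\in Z$ are at distance greater than $r$.
2. The set $Z\cap O(z)$ lies in one component of $\{x\in O(z):\operatorname{dist}(x,L(z))>\sqrt r\}$.
3. For every $y\in\overline D\setminus O(z)$, some curve from $z$ to $\partial D$ avoids $\overline B(y,r)$ and all loops other than $L(z)$ that meet this ball.

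The first two are clear. For the third, fix $y$. Choose a curve from $z$ to $\partial D$ that avoids $y$, and also avoids the loop through $y$ if there is one other than $L(z)$. Since only finitely many loops are large, this curve works for all small balls near $y$. Compactness gives a uniform $r$.

Assume 1–3, and let $z$ be removed at step $n$. We claim that $L(z)$ meets $\chi_n$.

Suppose not. Then $L(z)$ lies on the far side and misses $K_n$. Take the curve given by property 3 for $y=y_n$, stopped on reaching $\partial D_n$. It stays on the far side, so it misses $K_n$ and ends on $\partial D_n\setminus I_n$. It also misses every loop in $D_n$ that meets $K_n$, because such a loop must meet $\chi_n$ to reach the far side. Thus $z\in D_{n+1}$, a contradiction.

By property 1, all points removed at step $n$ therefore have the same loop $L(z)$. Moreover $O(z)\subset D_n^-$, so these points are exactly $Z\cap O(z)$. Together with property 2, this shows that

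$$\mathbb P(\text{the chain is good and $\Pi$ is the partition given by}\equiv)\to1\quad\text{as }a\to0.\tag{4}$$

**Step 3: the chain finds the Ising loops.** Start from $P_0=P_\delta$ and $\sigma_0=\sigma$. At step $n$, choose a chart $\phi_n$ of $P_n$. Given $\sigma_n$, sample $\tau_n$ using a coupling of $\mu^+_{P_n}$ and $\mu^{I_n}_{P_n}$ that maximizes the probability of a match. Apply Lemma 1 to $\tau_n$, set $P_{n+1}=P_n^+$, and let $\sigma_{n+1}$ be the restriction of $\tau_n$ to $P_{n+1}$. Define stopping, $\Pi$, $\chi_n$, $y_n$ and goodness as before. Also stop on the exceptional event of Lemma 1.

Given the charts and the earlier interfaces, $\sigma_n$ has law $\mu^+_{P_n}$, so the construction can be iterated. Fix $a$ and let $\delta\to0$. By Lemma 1 and induction over the $N$ steps, the charts and domains converge in law to those of Step 1, and so does $\Pi$.

Consider the following three events. Each has probability tending to one as $\delta\to0$ and then $a\to0$.

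- *The chain is good.* This follows from (4), since goodness is an open condition.
- *Every pair $(\sigma_n,\tau_n)$ matches.* By Lemma 2, the upper limit in $\delta$ of the failure probability is at most $N(1-q)$.
- *Whenever step $n$ removes a point, some circuit $\mathcal C_n\subset B(y_n,\sqrt r)$ surrounds $\overline B(y_n,r)$ and has $\tau_n=-$ at all its vertices in $\overline{P_n^-}$.* Given the interfaces, $\tau_n$ has law $\mu^-_{P_n^-}$ in $P_n^-$. At most $k$ steps remove a point. By shielding and (1), the failure probability is at most $kCr^{c/2}$.

Assume all three. A $-$ path from $I_n$ cannot reach $\overline{P_{n+1}}$, so matching gives $\sigma_n=\sigma$ on $\overline{P_n}$ for every $n$. Thus each $\partial P_{n+1}$ is a $+$ circuit of $\sigma$ that meets $\partial P_n$, and all these circuits belong to the infinite $+$ cluster. Points removed at different steps are separated by one of them, so they are not related by $\sim$.

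Now consider the points removed at step $n$. By goodness, they lie in a single component $G$ of $P_n^-\setminus\mathcal C_n$, and $G$ is outside $\mathcal C_n$. Hence $\overline G$ misses $\chi_n$, lies on the far side, and misses $\phi_n(H_{2b})$. The boundary of $G$ contains a lattice circuit surrounding $G$. Its vertices lie on $\partial P_n^-$ or on $\mathcal C_n\cap\overline{P_n^-}$, so they are $-$ in $\tau_n$. By matching, they are $-$ in $\sigma$. So points removed at the same step are related by $\approx$.

Both $\approx$ and $\sim$ therefore give the partition $\Pi$. Let $\delta\to0$, then $a\to0$, and use (4). ∎

## 5. Gates

Let $e$ be an interface edge with midpoint $x$. Call $e$ a *$(\rho,\eta)$-gate* if each of the two vertices it separates is joined by a monochromatic path to a monochromatic circuit that surrounds a disc of radius $\rho$ but not $x$. The paths and circuits must lie in $B(x,\eta)\cap D$.

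Join the centres of the two discs by a curve $g$ running through the filled circuits, the two paths, and the primal edge dual to $e$. Since interfaces do not cross monochromatic paths, we have:

**(G)** Every Ising loop through $e$ separates the two discs. An Ising loop of diameter greater than $2\eta$ can meet $g$ only at $x$.

**Lemma 4.** *Let $V_\delta\to D$ and $\eta,\theta>0$. There are $\rho>0$ and $M<\infty$ such that, for small $\delta$, the following hold with probability at least $1-\theta$:*

- *every leftmost or rightmost interface path of diameter at least $\eta$ contains a $(\rho,\eta)$-gate;*
- *at most $M$ leftmost or rightmost loops have diameter at least $\eta$.*

*Proof.* We treat leftmost paths. The argument for rightmost paths is symmetric.

**Step 1: reduction to a rectangle.** Cut $\partial D$ at finitely many points $y$ into arcs of diameter less than $\eta/2$. By (1), choose $r$ so small that, with probability at least $1-\theta/4$, every $\overline B(y,r)$ is surrounded by a $+$ circuit in $B(y,\eta/3)$. Interface paths of diameter at least $\eta$ then avoid these balls.

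For small $s$, any connected subset of the $s$-neighbourhood of $\partial D$ that avoids the balls has diameter less than $\eta$. So every interface path of diameter at least $\eta$ visits a point of $D$ at distance at least $s$ from $\partial D$.

Let $u$ be the multiple of $\delta$ closest to $\min(s,\eta)/100$. Near that point, the path crosses a $u\times3u$ rectangle of the grid $u\mathbb Z^2$ in the short direction. The number of these rectangles is bounded independently of $\delta$. Fix one, choose coordinates in which it is $R=[0,u]\times[0,3u]$, and put

$$\widehat R=[0,u]\times[-2u,5u],\qquad W=\widehat R\cap\delta\mathbb Z^2\subset V_\delta .$$

A *strand* is a leftmost interface path that joins the two vertical sides of $R$ through its interior. Distinct strands are edge-disjoint. Let $S$ be their number. It suffices to show that $\mathbb ES$ is bounded, and that the expected number of strands without a gate can be made arbitrarily small.

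**Step 2: counting strands.** Let $W_0$ and $W_1$ be the parts of $W$ strictly below and strictly above $R$. Let $T(v)$ be the least number of sign changes along a path in $W$ from $W_0$ to $v$, counting the spins of $W_0$ as $+$. Put $T_1=\min_{W_1}T$. A path from $W_0$ to $W_1$ crosses every strand, so $S\le T_1$.

Fix $j\ge1$. The set $\{T<j\}$ is determined by the spins on it and on its outer neighbours in $W$. These neighbours have $T=j$ and spin $(-1)^j$. Let $G$ be the rest of $W$.

By shielding and (RSW), with conditional probability at least $c$, some path from $W_0$ to $W_1$ has spin $(-1)^j$ at all its vertices in $G$. Following this path from its last vertex off $G$ gives $T_1\le j$. Hence

$$\mathbb P(T_1\ge j+1)\le(1-c)\,\mathbb P(T_1\ge j),$$

and $\mathbb ES\le1/c$.

**Step 3: finding a gate.** Condition on a given dual path $\pi$ being a strand. This fixes its left side $\pi^+$ and its right side $\pi^-$, and nothing else. The strand splits $\widehat R$ into an upper and a lower part. Suppose that $\pi^-$ is in the upper part, the other case being the same. Let $G$ be the set of vertices of the upper part that are not in $\pi^-$.

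Write $\Lambda(w,t)=w+[-t,t]^2$. Split $\widehat R$ into $n$ columns of width $20t$, where $t=u/(20n)$. In each column, lower the square $\Lambda(w,3t)$ along the axis from the top until it first touches $\pi$. For this $w$, consider the following event:

> There are a $-$ circuit in $\Lambda(w,2t)$ around $\Lambda(w,t)$, a $-$ circuit in $\Lambda(w,5t)$ around $\Lambda(w,4t)$, and a $-$ path in $\Lambda(w,5t)$ joining them.

By (RSW), under $\mu^+_W$ at least one of these $n$ events occurs with probability at least $1-(1-c)^n$. By shielding, the same holds for the configuration equal to $\sigma$ on $G$ and to $-$ elsewhere.

When the event occurs, the inner circuit lies in $G$ and surrounds no point of $\pi$. The outer circuit crosses $\pi$, so it leaves $G$. Follow the connected $-$ set from the inner circuit until it first leaves $G$. This gives a $-$ path of $\sigma$ from the inner circuit to a vertex of $\pi^-$. Let $e$ be an edge of $\pi$ next to that vertex.

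The same argument in the lower part joins a $+$ circuit to $\pi^+$. Since $\pi^+$ is itself a $+$ path, this circuit is joined to the $+$ vertex next to $e$. So $e$ is a $(t,\eta)$-gate.

Summing over $\pi$, the expected number of strands without such a gate is at most $2(1-c)^n\,\mathbb ES$. Take $n$ large. ∎

## 6. Outermost loops as curves

A *rule* is one of the two choices, leftmost or rightmost. A loop of a rule is *outermost* if no other loop of that rule surrounds it. Outermost loops are clockwise.

**Proposition 5.** *Let $V_\delta\to D$. For either rule:*

*(a) The outermost loops converge in law, for $d_{\mathcal X}$, to CLE₃.*

*(b) For every $\varepsilon>0$, with probability tending to one, every Ising loop of diameter larger than $\varepsilon$ that is not surrounded by a $-$ circuit is $\varepsilon$-attached to an outermost loop.*

*Proof.* Fix a countable dense set $Z\subset D$. Let $n_\delta(j)$ be the least $n\le\infty$ such that every leftmost or rightmost interface path of diameter at least $1/j$ contains a $(1/n,1/j)$-gate. By Lemma 4, its subsequential limits in law are finite.

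Apply Skorokhod's theorem to these variables and to the relations $\approx,\sim$ on $Z$. By Proposition 3, every sequence $\delta\to0$ has a subsequence that can be coupled with a CLE₃ so that, almost surely, every point of $Z$ is inside a CLE loop and:

**(H1)** For distinct $z,z'\in Z$ and either rule, eventually an outermost loop surrounds both points if and only if $z\equiv z'$.

**(H2)** For every $\eta>0$ there is $\rho>0$ such that, eventually, every leftmost or rightmost interface path of diameter at least $\eta$ contains a $(\rho,\eta)$-gate.

The rest of the proof is deterministic. Note that, for each $\rho$, some finite subset of $Z$ meets every disc of radius $\rho$ in $D$.

**Step 1: locating the loops.** Fix a rule. For each CLE loop $L$, choose two points of $Z$ inside it, and let $\ell_\delta(L)$ be the outermost loop around both. By (H1), this loop eventually exists, and a given point of $Z$ is eventually inside it if and only if the point is inside $L$.

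By (H2) and (G), every outermost loop of diameter larger than $\varepsilon$ surrounds a disc of fixed radius, and hence a point of a fixed finite subset of $Z$. So:

$(*)$ Eventually, every outermost loop of diameter larger than $\varepsilon$ equals $\ell_\delta(L)$ for some $L$ in a fixed finite set.

Next, $\ell_\delta(L)$ lies within distance $o(1)$ of $L$. Otherwise, points of these loops accumulate at some $x\notin L$. Take $\eta$ small compared with $\operatorname{dist}(x,L)$ and with the diameters of the loops. A gate of $\ell_\delta(L)$ near $x$ gives two points of a fixed finite subset of $Z$ that lie in $B(x,3\eta)$ and on opposite sides of $\ell_\delta(L)$. They lie on the same side of $L$, contradicting (H1).

**Step 2: every large loop near $L$ goes once around it.** Write $\ell=\ell_\delta(L)$. Let $\ell'=\ell'_\delta$ be any Ising loops of diameter larger than some fixed $\varepsilon$ that lie within distance $o(1)$ of $L$. We claim that $d_\Gamma(\ell',L)\to0$, and that $\ell'$ is eventually $\varepsilon$-attached to $\ell$.

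By the Schoenflies theorem, some orientation-preserving homeomorphism $\psi$ of the plane maps $L$ to the unit circle. Call $\arg\psi$ the *angle*, and put $\mathcal A_s=\{1-s\le|\psi|\le1+s\}$. A curve *traverses* an arc $J$ of the circle when its angle runs through $J$ from one end to the other. The loop $\ell$ lies close to $L$ and surrounds a fixed point inside $L$. So it traverses every arc, and it tends to $L$ in Hausdorff distance.

Split the circle into $n$ equal arcs, and let $J$ be one of them. By (H2), a piece of $\ell$ traversing the middle third of $J$ contains a $(\rho,\eta)$-gate $e_J$. Take $\eta$ so small that both loops have diameter greater than $2\eta$, and that all angles on the associated curve $g_J$ lie in the interior of $J$.

The ends of $g_J$ lie on opposite sides of $\ell$, at distance at least $\rho$ from it. So $g_J$ crosses an annulus $\mathcal A_s$, with $s>0$ independent of $\delta$. Every curve in $\mathcal A_s$ that traverses $J$ must therefore meet $g_J$. By (G), every traversal of $J$ by $\ell'$ uses the edge $e_J$. Since a loop uses an edge at most once, **$\ell'$ traverses each of the $n$ arcs at most once.**

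For large $n$, the diameter bound forces $\ell'$ to traverse at least one arc. The signed number of traversals of any arc equals the winding number of $\ell'$. So $\ell'$ traverses every arc exactly once, always in the same direction. This is also the direction of $\ell$, because the same end of $g_J$ lies to the right of both loops.

It follows that the lifted angle of $\ell'$ never retreats by more than $4\pi/n$. Moreover, both loops contain every $e_J$, so $(\ell\cup\ell')\setminus(\ell\cap\ell')$ misses every $g_J$. Each of its components thus has angular width at most $4\pi/n$.

Let $\delta\to0$ and then $n\to\infty$. We get $d_\Gamma(\ell',L)\to0$, and the diameters of these components tend to $0$ uniformly. Taking $\ell'=\ell$ gives $d_\Gamma(\ell,L)\to0$, and the claim follows. Together with $(*)$, this proves (a).

**Step 3: arbitrary Ising loops.** Suppose that (b) fails along a subsequence, for loops $\ell'_\delta$. Consecutive vertices on the right side of $\ell'_\delta$ are $-$ vertices sharing a face, so no leftmost loop separates them. They therefore all lie inside one outermost leftmost loop. By $(*)$, along a further subsequence, this loop converges to a fixed CLE loop $L$. So $\ell'_\delta$ lies within distance $o(1)$ of the interior of $L$.

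The rightmost loop $\ell_\delta(L)$ also converges to $L$, and its right side is a closed $-$ path. Hence every compact subset of the interior of $L$ is eventually surrounded by a $-$ circuit. By assumption, $\ell'_\delta$ lies outside this circuit. So $\ell'_\delta$ lies within distance $o(1)$ of $L$, and Step 2 gives a contradiction. ∎

## 7. Proof of the theorem

The *generation* of a leftmost loop is one plus the number of leftmost loops surrounding it. For a leftmost loop $p$, let $\sigma^p$ be the configuration inside $p$, extended outside by the sign on the inner side of $p$. The leftmost loops of $\sigma^p$ are exactly the leftmost loops of $\sigma$ inside $p$. Let $V(p)$ be the set of vertices inside $p$ that are not on its inner side.

Conditioning on the first $j$ generations constrains no spin in the sets $V(p)$ with $p$ of generation $j$. The corresponding configurations $\sigma^p$ are therefore conditionally independent. Their laws are $\mu^-_{V(p)}$ for odd $j$ and $\mu^+_{V(p)}$ for even $j$.

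If $p$ converges in $d_\Gamma$ to a Jordan curve, then $V(p)$ converges to its interior. Also, flipping all spins reverses orientations and exchanges the two rules. So Proposition 5 applies to $\sigma^p$ for both parities of $j$.

**Part (a).** We show by induction that the first $j$ generations converge jointly to those of nested CLE₃. The case $j=1$ is Proposition 5(a). Given the case $j$, realize the convergence almost surely. Apply Proposition 5(a) conditionally inside the finitely many loops of generation $j$ whose limits have diameter at least $\varepsilon$. All other loops of generation $j+1$ eventually have diameter at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, this gives the case $j+1$.

Given $\varepsilon,\theta>0$, Lemma 4 provides $M$ such that, with probability at least $1-\theta$, all loops of generation greater than $M$ have diameter at most $\varepsilon$. The same holds for nested CLE₃, by the convergence of generation $M+1$. This proves (a).

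**Part (b).** Treat the boundary as a loop $p$ of generation $0$, with $\sigma^p=\sigma$. Let $\ell'$ be an Ising loop of diameter larger than $\varepsilon$. Choose $p$ of largest generation such that $\ell'$ is an Ising loop of $\sigma^p$.

No circuit of $\sigma^p$ whose sign is opposite to the boundary sign surrounds $\ell'$. Indeed, such a circuit would lie inside a leftmost loop of the next generation, contradicting the choice of $p$. So $\ell'$ is one of the loops covered by Proposition 5(b) for $\sigma^p$.

Either $p$ is the boundary, or it has diameter larger than $\varepsilon$. By Lemma 4, with probability at least $1-\theta$ there are at most $M+1$ such $p$, all of generation at most $M$. These generations converge, so Proposition 5(b) applies conditionally in each such $p$. With probability at least $1-\theta-o(1)$, every $\ell'$ is therefore $\varepsilon$-attached to a leftmost loop. Letting $\theta\to0$ proves (b).

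The proof for rightmost loops is identical. ∎

## References

[BDH] S. Benoist, H. Duminil-Copin, C. Hongler, *Conformal invariance of crossing probabilities for the Ising model with free boundary conditions*, Ann. Inst. H. Poincaré Probab. Stat. 52 (2016).

[BH] S. Benoist, C. Hongler, *The scaling limit of critical Ising interfaces is CLE₃*, Ann. Probab. 47 (2019), 2049–2086.

[BM] J. van den Berg, C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994).

[CDH] D. Chelkak, H. Duminil-Copin, C. Hongler, *Crossing probabilities in topological rectangles for the critical planar FK-Ising model*, Electron. J. Probab. 21 (2016).

[CDHKS] D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen, S. Smirnov, *Convergence of Ising interfaces to Schramm's SLE curves*, C. R. Math. 352 (2014), 157–161.

[DHN] H. Duminil-Copin, C. Hongler, P. Nolin, *Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model*, Comm. Pure Appl. Math. 64 (2011).

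[HK] C. Hongler, K. Kytölä, *Ising interfaces and free boundary conditions*, J. Amer. Math. Soc. 26 (2013).

[KL] M. Kozdron, G. Lawler, *The configurational measure on mutually avoiding SLE paths*, Fields Inst. Commun. 50 (2007).

[KS] A. Kemppainen, S. Smirnov, *Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE*, arXiv preprint (2016).

[KSL] L. Köhler-Schindler, M. Lehmkuehler, *The fuzzy Potts model in the plane: scaling limits and arm exponents*, Probab. Theory Related Fields 191 (2025), 287–359.

[LSW] G. Lawler, O. Schramm, W. Werner, *Conformal restriction: the chordal case*, J. Amer. Math. Soc. 16 (2003).

[MSW] J. Miller, S. Sheffield, W. Werner, *CLE percolations*, Forum Math. Pi 5 (2017).

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RS] S. Rohde, O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).

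[S] O. Schramm, *A percolation formula*, Electron. Commun. Probab. 6 (2001).

[SW] S. Sheffield, W. Werner, *Conformal loop ensembles: the Markovian characterization and the loop-soup construction*, Ann. of Math. 176 (2012).

[WW] W. Werner, H. Wu, *From CLE(κ) to SLE(κ,ρ)'s*, Electron. J. Probab. 18 (2013).
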